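\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}

\title{A short proof of the structure theorem for pseudo-segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Fox, Pach, and Suk: every collection of pseudo-segments can be divided into a bounded number of almost equal parts so that, between almost any two parts, either all pairs of curves cross or none do. No separator theorem, cutting lemma, or regularity lemma is used. We cut one spanning tree into pieces, and then apply the fact that two closed curves cross an even number of times.
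\end{abstract}

\section{Introduction}

A finite set $\C$ of simple arcs in the plane is a collection of \emph{pseudo-segments} if no two of these curves share more than one point and no point lies on three of them. As is customary, we assume that every common point is a proper crossing; Subsection~\ref{touch} shows how to drop this assumption. A pair $(\X,\Y)$ of subsets of $\C$ is \emph{homogeneous} if either all pairs in $\X\times\Y$ cross or all of them are disjoint. An \emph{equipartition} is a partition in which the sizes of any two parts differ by at most one.

Our aim is to give a simple proof of the following strong form of Szemer\'edi's regularity lemma.

\begin{theorem}[Fox--Pach--Suk \cite{FPS}]\label{regularity}
For every $\varepsilon>0$ there is an integer $K=K(\varepsilon)$ with the following property. Every collection of pseudo-segments has an equipartition $\C_1\cup\cdots\cup\C_K$ in which at most $\varepsilon K^2$ of the pairs $(\C_i,\C_j)$ fail to be homogeneous.
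\end{theorem}

For straight-line segments, this is due to Pach and Solymosi \cite{PS}; see \cite{APPRS} for semi-algebraic sets. Fox, Pach, and Suk obtained Theorem~\ref{regularity} by iterating a Ramsey-type statement about red and blue curves, which they call the \emph{mighty Erd\H{o}s--Hajnal property}. Their proof of that statement uses cuttings, wiring diagrams, a separator theorem for curves, a weak regularity lemma, and earlier Ramsey-type and density results such as \cite{FPT}, combined in an induction and a case analysis on the densities of the two color classes.

A second proof was found by Suk and Zhou \cite{SZ1}, who also extended the result to the parity of the number of crossings between curves that meet a bounded number of times. They adapt the recursive $r$-division of Klein, Mozes, and Sommer \cite{KMS}, which rests on Miller's cycle separator theorem \cite{Miller}, and apply it repeatedly to find four connected regions that contain the endpoints of many curves and are avoided by many curves of the other color. Theorem~\ref{regularity} then follows by the iteration in \cite{FPS}. In a later paper \cite{SZ2}, they use circle packings and a refined $r$-division to construct cuttings and low-crossing partitions for general curves.

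\medskip

\noindent {\bf The present proof.} The plan of trapping endpoints in connected sets and finishing by parity comes from \cite{SZ1}, and in a special case from \cite[Lemma 3.2]{FPS}. Our simplification lies in how the sets are found and used. It is enough that a curve meets few of them \emph{on average}. Sets with this weak property can be obtained all at once, by cutting a single spanning tree of a dual graph. There is no recursion, and nothing has to be known about the size, boundary, or holes of an individual set. Since the same sets serve almost all pairs of curves, we get Theorem~\ref{regularity} without iteration, with $K=2^{O(\varepsilon^{-8})}$. Beyond the Jordan curve theorem, we use only textbook facts about plane graphs.

\smallskip

In Section~\ref{covers}, we state a covering theorem (Theorem~\ref{cover}) and deduce from it Theorem~\ref{regularity}, together with the Ramsey-type and density theorems of \cite{FPS}. Section~\ref{parity} contains the parity argument, and Section~\ref{cellsec} constructs the connected sets. The two are put together in Section~\ref{pfcover}. We end with some remarks. After a homeomorphism of the plane, we may and will assume that all curves are polygonal.

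\section{Covering by homogeneous pairs}\label{covers}

We say that $(\X,\Y)$ \emph{covers} the ordered pair of curves $(\alpha,\beta)$ if $\alpha\in\X$ and $\beta\in\Y$.

\begin{theorem}\label{cover}
Let $\C$ be a collection of $n$ pseudo-segments, and let $k$ be a positive integer. Then there are at most $4k^4$ homogeneous pairs that together cover all but at most $240n^2/\sqrt{k}$ ordered pairs of distinct curves in $\C$.
\end{theorem}

In both deductions below, we assume that $0<\varepsilon\leq 1$ and take $k=\lceil (2000/\varepsilon)^2\rceil$, so that $240/\sqrt{k}\leq\varepsilon/8$.

\subsection{Proof of Theorem \ref{regularity}}

Let $n=|\C|$, and apply Theorem~\ref{cover}. The homogeneous pairs involve at most $8k^4$ subsets of $\C$. Put two curves in the same \emph{class} if they belong to exactly the same ones. There are at most $M=2^{8k^4}$ classes. Set $K=\lceil 4M/\varepsilon\rceil$. If $n\leq K$, take parts of size at most one. Otherwise, list the curves class by class, and cut the list into $K$ consecutive parts $\C_1,\ldots,\C_K$ forming an equipartition. Each part has at least $n/(2K)$ members.

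Fewer than $M$ parts meet more than one class. Thus, at most $2MK\leq\varepsilon K^2/2$ ordered pairs $(i,j)$ involve such a part or have $i=j$. For any other $(i,j)$, a pair $(\X,\Y)$ that covers one element of $\C_i\times\C_j$ covers all of them. So if $(\C_i,\C_j)$ is not homogeneous, it accounts for at least $n^2/(4K^2)$ uncovered pairs of curves. As at most $\varepsilon n^2/8$ pairs are uncovered, this happens at most $\varepsilon K^2/2$ times. \hfill$\square$

\subsection{Deductions for red and blue curves}

\begin{corollary}\label{density}
Let a collection of pseudo-segments consist of a set $\R$ of $n$ red curves and a set $\B$ of $n$ blue curves. If at least $\varepsilon n^2$ pairs in $\R\times\B$ cross (resp., are disjoint), then there are $\R'\subset\R$ and $\B'\subset\B$, each of size $\Omega(\varepsilon^9n)$, such that all pairs in $\R'\times\B'$ cross (resp., are disjoint).
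\end{corollary}

\begin{proof}
Applied to $\R\cup\B$, Theorem~\ref{cover} leaves at most $\varepsilon n^2/2$ pairs uncovered. Hence, some homogeneous pair $(\X,\Y)$ covers at least $\varepsilon n^2/(8k^4)$ of the given pairs. Then $\R'=\X\cap\R$ and $\B'=\Y\cap\B$ both have at least $\varepsilon n/(8k^4)$ members.
\end{proof}

Taking $\varepsilon=1/2$ gives the mighty Erd\H{o}s--Hajnal property: any $n$ red and $n$ blue pseudo-segments contain a homogeneous red-blue pair of linear size.

\section{Proof of Theorem \ref{cover} -- for curves grounded in four cells}\label{parity}

By a \emph{cell} we mean a subset of the plane in which any two points can be joined by a polygonal path. Orient every curve arbitrarily. We use the Jordan curve theorem in the following form: if two closed polygonal curves, possibly self-intersecting, have finitely many common points and each passes through each such point once, then the number of proper crossings between them is even.

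\begin{lemma}\label{four}
Let $\X$ and $\Y$ be subsets of a collection of pseudo-segments, and let $A,A',B,B'$ be cells such that $A\cup A'$ is disjoint from $B\cup B'$. Suppose that every curve in $\X$ runs from $A$ to $A'$ and avoids $B\cup B'$, and every curve in $\Y$ runs from $B$ to $B'$ and avoids $A\cup A'$.

Then there are partitions $\X=\X_0\cup\X_1$ and $\Y=\Y_0\cup\Y_1$ such that all four pairs $(\X_i,\Y_j)$ are homogeneous.
\end{lemma}

\begin{proof}
We may assume that $\X$ and $\Y$ are nonempty. Let $\chi(\alpha,\beta)\in\{0,1\}$ be the number of crossings between $\alpha$ and $\beta$. Fix $\alpha_0\in\X$ and $\beta_0\in\Y$. We claim that for all $\alpha\in\X$ and $\beta\in\Y$,
\begin{equation}\label{eq}
\chi(\alpha,\beta)\equiv\chi(\alpha,\beta_0)+\chi(\alpha_0,\beta)+\chi(\alpha_0,\beta_0)\pmod 2.
\end{equation}
This is trivial if $\alpha=\alpha_0$ or $\beta=\beta_0$. Otherwise, join $\alpha$ and $\alpha_0$ into a closed curve by one path in $A$ and one in $A'$. Likewise, join $\beta$ and $\beta_0$ into a closed curve by paths in $B$ and $B'$. The paths added to either closed curve are disjoint from the other one. So the two closed curves meet precisely at the crossings counted in (\ref{eq}), and the claim follows.

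Let $\X_i=\{\alpha\in\X:\chi(\alpha,\beta_0)=i\}$ and $\Y_j=\{\beta\in\Y:\chi(\alpha_0,\beta)=j\}$. By (\ref{eq}), $\chi$ is constant on each $\X_i\times\Y_j$.
\end{proof}

\section{Partitioning the endpoints into cells}\label{cellsec}

The goal of this section is the following lemma. It is a weak, averaged analogue of Matou\v{s}ek's partition theorem \cite{Mat}; for stronger results of this kind, see \cite{SZ2}.

\begin{lemma}\label{cells}
Let $\C$ be a collection of $n$ pseudo-segments, and let $3\leq k\leq n$. Then there are at most $k$ pairwise disjoint cells such that
\begin{enumerate}
\item every endpoint of a curve lies in a cell, and no cell contains more than $7n/k$ endpoints;
\item there are at most $17n\sqrt{k}$ pairs $(\alpha,\Delta)$ such that the curve $\alpha\in\C$ meets the cell $\Delta$.
\end{enumerate}
\end{lemma}

Recall that if $T$ is a spanning tree of a graph and $e$ is an edge not in $T$, then the unique cycle in $T+e$ is the \emph{fundamental cycle} of $e$. We need three standard facts (see \cite[Chapter 4]{Diestel}).
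\begin{itemize}
\item[(a)] Every simple plane graph with at least three vertices can be made into a triangulation by adding edges.
\item[(b)] If the vertex set of a connected plane graph is split into two nonempty sets, each inducing a connected subgraph, then the duals of the edges between them form a cycle.
\item[(c)] If $T$ is a spanning tree of a connected plane graph, then the duals of the edges not in $T$ form a spanning tree $T^*$ of the dual graph. Deleting an edge $e^*$ from $T^*$ separates the faces inside the fundamental cycle of $e$ from those outside.
\end{itemize}

\subsection{A spanning tree with almost short cycles}

The ingredients here are classical. Breadth-first levels and fundamental cycles go back to Lipton and Tarjan \cite{LT}, and taking every $r$th level appears in \cite{Baker,AD}. Spanning trees adapted to the levels are used in \cite{KMS}, and cutting the dual tree is a standard way to find a balanced fundamental cycle (see, e.g., \cite{HN}).

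\begin{lemma}\label{tree}
Let $G$ be a plane triangulation with $N$ vertices, and let $r\geq2$ be an integer. Then $G$ has a spanning tree $T$ and a set $S$ of at most $N/r$ vertices such that every fundamental cycle has at most $2(r-1)$ vertices outside $S$.
\end{lemma}

\begin{proof}
Fix a vertex $o$, and let the \emph{level} $\ell(v)$ of a vertex $v$ be its distance from $o$. We begin with an observation.

\smallskip

$(*)$ \emph{If $D$ is a component of the subgraph induced by the levels greater than $j\geq 0$, then the neighbors of $D$ outside $D$ lie in level $j$ and induce a connected subgraph.}

\smallskip

\noindent The first assertion is clear. A shortest path to $o$ from a vertex outside $D$ avoids $D$, so $G-D$ is connected. By (b), the edges leaving $D$ can be ordered cyclically so that consecutive ones are sides of a common triangle. The ends of two consecutive edges that lie outside $D$ are therefore equal or adjacent, which proves $(*)$.

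Choose a residue class modulo $r$ such that the set $S$ of vertices with level in this class has size at most $N/r$. Call the levels in this class \emph{special}. Divide the vertices into \emph{clusters}: the components of $G[S]$, and the single vertices outside $S$. As $r\geq2$, each cluster lies in one level. Take a spanning tree of each cluster, and from each cluster other than $\{o\}$ add one edge to the preceding level. The result is a spanning tree $T$ of $G$. Along the path in $T$ from any vertex to $o$, the level never increases, and each non-special level is visited at most once.

Let $uv$ be an edge not in $T$, with $\ell(u)\leq\ell(v)$. Let $j$ be the largest special level smaller than $\ell(v)$, or $j=0$ if there is none. Follow $T$ from $u$ and from $v$ towards $o$ until first reaching level $j$, say at $u'$ and $v'$. Each of these two paths has at most $r-1$ vertices outside $S$. If $j=0$, then $u'=v'$. Otherwise, $j$ is special, and $u'$ and $v'$ are both neighbors of the component $D$ in $(*)$ that contains $v$. Hence, they belong to the same cluster, and $T$ joins them within $S$. In either case, the path in $T$ from $u$ to $v$ has at most $2(r-1)$ vertices outside $S$.
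\end{proof}

\subsection{Proof of Lemma \ref{cells}}

Regard the curves as a plane graph whose vertices are their endpoints and common points. This graph is simple, since two curves meet at most once, and it has at most $2n+\binom n2\leq n^2$ vertices. Extend it to a triangulation $G$ with polygonal edges. Let $T$ and $S$ be given by Lemma~\ref{tree} with $r=\lfloor n/\sqrt{k}\rfloor+1$, and let $T^*$ be the dual tree. Assign each of the $2n$ endpoints to one face incident to it. The \emph{weight} of a face is the number of endpoints assigned to it, which is at most $3$.

Root $T^*$ at a leaf, so that every face has at most two children. As long as the remaining tree has weight more than $2n/k$, choose a lowest face that has, together with its remaining descendants, weight more than $2n/k$, and cut this subtree off. Its weight is at most $2(2n/k)+3\leq 7n/k$. There are fewer than $k$ such steps. So, by deleting fewer than $k$ edges, we split $T^*$ into at most $k$ \emph{pieces}, each of weight at most $7n/k$.

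The cell of a piece consists of its open faces, the endpoints assigned to them, and the open edges of $G$ dual to the edges of the piece. These sets are pairwise disjoint cells, and they satisfy the first condition.

For the second condition, let $W$ be the union of the fundamental cycles of the edges whose duals were deleted. Apart from fewer than $k$ edges, $W$ is contained in $T$. Thus,
$$|E(W)|\leq|V(W)|+k\leq\frac{n^2}{r}+2(r-1)k+k\leq4n\sqrt{k}.$$
By (c), every edge of $G$ whose two faces belong to different pieces is an edge of $W$. Say that a vertex \emph{sees} a piece if it is incident to one of its faces. Then a vertex not on $W$ sees exactly one piece, which is also seen by all of its neighbors, and a vertex $v$ of $W$ sees at most $\deg_W(v)$ pieces.

If a curve $\alpha$ meets the cell of a piece, then some vertex of $\alpha$ sees that piece. Walking along $\alpha$ from this vertex, we keep seeing the piece up to and including the first vertex of $W$ that we reach. Therefore, a curve that avoids $W$ meets only one cell, and any other curve $\alpha$ meets at most $\sum_{v\in\alpha\cap V(W)}\deg_W(v)$ cells. Since every vertex lies on at most two curves, the number of intersecting pairs $(\alpha,\Delta)$ is at most
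$$n+2\sum_{v\in V(W)}\deg_W(v)=n+4|E(W)|\leq17n\sqrt{k}.\eqno\square$$

\section{Proof of Theorem \ref{cover}}\label{pfcover}

There is nothing to prove if $k\leq2$, and if $k>n$ we can use pairs of singletons. Otherwise, take the cells given by Lemma~\ref{cells}. The \emph{address} of a curve is the ordered pair of cells containing its first and last points. For two addresses $\sigma$ and $\tau$, let $\C(\sigma,\tau)$ be the set of curves with address $\sigma$ that avoid both cells of $\tau$.

If $\C(\sigma,\tau)$ is nonempty, then $\sigma$ and $\tau$ have no cell in common. By Lemma~\ref{four}, the product $\C(\sigma,\tau)\times\C(\tau,\sigma)$ is then covered by four homogeneous pairs. Over all $\sigma$ and $\tau$, this gives at most $4k^4$ homogeneous pairs. They cover $(\alpha,\beta)$ unless one of the two curves meets a cell containing an endpoint of the other. By Lemma~\ref{cells}, the number of such ordered pairs is at most
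$$2\cdot17n\sqrt{k}\cdot\frac{7n}{k}<\frac{240n^2}{\sqrt{k}}.\eqno\square$$

\section{Concluding remarks}

The same proof gives the parity version of Theorem~\ref{regularity} due to Suk and Zhou \cite{SZ1}, and it needs only a bound on the total number of crossings. Suppose that $n$ curves in general position have at most $tn^2$ crossings, where $t\geq1$. Subdividing every edge of their plane graph gives a simple graph with $N=O(tn^2)$ vertices, and we take $r=\lfloor\sqrt{N/k}\rfloor+1$. Identity (\ref{eq}) is unchanged. We obtain at most $4k^4$ pairs $(\X,\Y)$, on each of which the number of crossings has constant parity, covering all but $O(n^2\sqrt{t/k})$ pairs of curves.

\subsection{Further remarks on touching curves}\label{touch}

The papers \cite{SZ1,SZ2} exclude tangencies, and the arguments in \cite{FPS} treat every common point as a crossing, but the definition in \cite{FPS} does not explicitly require this. For completeness, we show that Theorem~\ref{regularity} remains true, with a larger $K$, if curves may touch and ``cross'' is read as ``intersect.''

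A common point that is an endpoint can be made into a crossing by extending the curves slightly, so only interior tangencies matter. The proofs of Lemmas~\ref{four} and~\ref{cells} remain valid if $\chi$ counts proper crossings only. Thus, it remains to refine those pairs $(\X,\Y)$ from Section~\ref{pfcover} in which no curve of $\X$ properly crosses a curve of $\Y$, but some touch. We may assume that $n$ is large in terms of $k$, since otherwise we can use singletons.

Join the first points of the curves in $\X$ by paths within their common cell, and do the same for $\Y$. This gives two connected plane graphs that meet only at the tangencies between $\X$ and $\Y$. At each tangency, pull the two curves slightly apart and connect them by a short \emph{bridge}. By (b), there is a simple closed curve $J$ that separates the two graphs and crosses every bridge once.

The bridges of two curves $\alpha,\alpha'\in\X$ cannot contain an alternating sequence of length six along $J$. Indeed, $\alpha$ meets $\alpha'$ at most once, so two of the three bridges of $\alpha'$ would be joined by a subarc of $\alpha'$ disjoint from $\alpha$. This subarc, continued along the two bridges to $J$, would separate two bridges of $\alpha$ within the side of $J$ that contains $\alpha$, which is impossible. The same holds for $\Y$.

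Let $\delta=k^{-5}$, $h=\lceil\delta n\rceil$, and $m=\lceil5/\delta\rceil$. Say that a curve \emph{appears} in an interval of $J$ if one of its bridges crosses that interval. Cut $J$ greedily into intervals so that at most $h+1$ curves appear in each, and at least $h$ appear in each but the last. Two curves appearing in five common intervals have six alternating bridges. Hence, for any five intervals, at most one curve of $\X$ and one of $\Y$ appear in all of them. If there were more than $m$ intervals, counting appearances in the first $m$ would give
$$5n\leq mh\leq4n+2m\binom m5,$$
which is false for large $n$. So there are at most $m$ intervals.

Group the curves of $\X$, and those of $\Y$, by the set of intervals in which they appear. If a group in $\X$ and a group in $\Y$ have no interval in common, then all pairs between them are disjoint. These at most $4^m$ homogeneous pairs cover all but $m(h+1)^2=O(n^2/k^5)$ elements of $\X\times\Y$. Doing this for each of the at most $4k^4$ pairs $(\X,\Y)$, we cover all but $O(n^2/\sqrt{k})$ pairs of curves by a number of homogeneous pairs bounded in terms of $k$. This is all that the proof of Theorem~\ref{regularity} in Section~\ref{covers} requires.

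\begin{thebibliography}{99}

\bibitem{AD} L. Aleksandrov and H. Djidjev, Linear algorithms for partitioning embedded graphs of bounded genus, \emph{SIAM J. Discrete Math.} \textbf{9} (1996), 129--150.

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c, and M. Sharir, Crossing patterns of semi-algebraic sets, \emph{J. Combin. Theory Ser. A} \textbf{111} (2005), 310--326.

\bibitem{Baker} B. S. Baker, Approximation algorithms for NP-complete problems on planar graphs, \emph{J. ACM} \textbf{41} (1994), 153--180.

\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk, A structure theorem for pseudo-segments and its applications, \emph{Proc. 40th Symposium on Computational Geometry}, LIPIcs \textbf{293} (2024), 59:1--59:14. Numbering refers to arXiv:2312.01028.

\bibitem{FPT} J. Fox, J. Pach, and Cs. D. T\'oth, Intersection patterns of curves, \emph{J. Lond. Math. Soc.} \textbf{83} (2011), 389--406.

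\bibitem{HN} S. Har-Peled and A. Nayyeri, A simple algorithm for computing a cycle separator, arXiv:1709.08122.

\bibitem{KMS} P. N. Klein, S. Mozes, and C. Sommer, Structured recursive separator decompositions for planar graphs in linear time, \emph{Proc. 45th ACM Symposium on Theory of Computing} (2013), 505--514.

\bibitem{LT} R. J. Lipton and R. E. Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} \textbf{36} (1979), 177--189.

\bibitem{Mat} J. Matou\v{s}ek, Efficient partition trees, \emph{Discrete Comput. Geom.} \textbf{8} (1992), 315--334.

\bibitem{Miller} G. L. Miller, Finding small simple cycle separators for 2-connected planar graphs, \emph{J. Comput. System Sci.} \textbf{32} (1986), 265--279.

\bibitem{PS} J. Pach and J. Solymosi, Structure theorems for systems of segments, in \emph{Discrete and Computational Geometry (JCDCG 2000)}, Lecture Notes in Comput. Sci. \textbf{2098}, Springer, 2001, 308--317.

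\bibitem{SZ1} A. Suk and S. Zhou, A parity Erd\H{o}s--Hajnal theorem for $t$-intersecting curves, arXiv:2606.11649.

\bibitem{SZ2} A. Suk and S. Zhou, Planar $r$-divisions with boundary control and applications, arXiv:2612.07619.

\end{thebibliography}

\end{document}
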